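\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clr}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\col}{\mathbf{col}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eon}{\mathbb{E}_{\rm on}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\p}{{\rm p}}
\newcommand{\f}{{\rm f}}
\newcommand{\dd}{{\rm d}}
\newcommand{\KF}{{\rm KF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\tr}{tr}
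\DeclareMathOperator{\dist}{dist}

\title{Stability and Optimal Rate of Innovation-Based\\ Data-Driven Output Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data-driven predictive control of stochastic systems needs an output predictor (OP) that behaves like a Kalman filter. The innovation-based OP of Wang, You, Huang and Shang is designed for this purpose. Its error is known to have a bounded second moment if a certain data-dependent matrix turns out to be Schur stable. This paper removes that hypothesis and replaces boundedness by the optimal rate. Suppose the innovations are estimated from $N$ samples by an autoregression whose order $\rho$ lies between constant multiples of $\log N$ and $\sqrt N$. Then the unmodified OP is stable with probability $1-O(e^{-c\rho})$. If also $\rho\le N^{1/3}$, its mean square error exceeds that of the Kalman filter by $O(1/N)$, with no logarithmic factor. This holds for multivariable systems, open-loop and closed-loop data, and every past horizon not shorter than the lag. Examples show that the rate is optimal, that the failure probability is sharp up to the constant $c$, and that the lower restriction on $\rho$ cannot be dropped. A regularized variant is stable for every data record and attains the rate $1/N$ in expectation.
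\end{abstract}

\section{Introduction}

Willems' fundamental lemma \cite{willems} lets one recorded trajectory stand in for a model of a linear system, and it is the basis of data-enabled predictive control (DeePC) \cite{coulson}. Under process and measurement noise, the benchmark for prediction is the steady-state Kalman filter (SSKF), whose memory is infinite. A predictor that sees only a finite window of inputs and outputs, as in subspace predictive control (SPC) \cite{spc}, can in general approach this benchmark only by lengthening the window.

Wang, You, Huang and Shang \cite{wang} keep the window fixed. They estimate the innovations with a vector autoregressive model with exogenous input (VARX), treat the estimates as additional inputs in the fundamental lemma, and feed the prediction errors back online. The resulting output predictor (OP) is a dynamical system and can diverge. Their main guarantee \cite[Theorem 4]{wang} says that the prediction error has a bounded second moment \emph{if} a data-dependent matrix $\Theta$ is Schur stable, the input is bounded, and the output has a bounded second moment. It does not say when $\Theta$ is stable or how close the OP is to the SSKF. Later work has interpreted the method through the null space of the innovation Hankel matrix \cite{liu}, built a related Riccati-based predictor \cite{abdalmoaty}, and treated descriptor systems \cite{ma}. To our knowledge, both questions have remained open.

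In statistical terms, the method is a two-stage regression of Durbin and Hannan--Rissanen type \cite{durbin,hr}. The classical theory of such regressions is asymptotic: it gives limit distributions for identifiable model structures \cite{hd,dufour} and studies overfitted structures for the purpose of order selection \cite{hr,hk}. Finite-sample bounds for VARX and subspace methods \cite{tp,tmp,lee,he} contain logarithmic factors, since the past horizon grows with the sample size $N$. A finite-sample rate $1/N$ was obtained in \cite{stamouli} for the global minimizer of the nonlinear least-squares criterion, under identifiability conditions. Identifiability fails here. The OP of \cite{wang} selects no order, so with exact innovations its data matrix is usually rank deficient. Some of its poles are then determined by the estimation errors, however small those errors are.

In this paper, we prove that the unmodified OP is nevertheless stable with high probability, and that its excess mean square error is $O(1/N)$ (Theorem~\ref{thm:main}). The main step is a \emph{lower} bound on the errors of the innovation estimates. These errors are persistently exciting and their Gram matrix is nearly Toeplitz, which forces the extra poles into the unit disc. We then give a regularized OP that is stable for every data record and has expected excess error $O(1/N)$ (Theorem~\ref{thm:reg}). Stability and accuracy carry over to unconstrained predictive control (Corollary~\ref{cor:control}). Finally, we show that the rate is optimal (Theorem~\ref{thm:lower}), and that consistent innovation estimates do not suffice for stability of the unmodified OP (Theorem~\ref{thm:counter}).

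\textbf{Notation:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, $X^\dagger$ the Moore--Penrose inverse, and $\col(\cdot)$ vertical stacking. We write $x_{[i:j]}=\col(x(i),\dots,x(j))$, and $\cH_k(x_{[i:j]})$ for the block Hankel matrix of depth $k$. A \emph{constant} may depend on the system, the noise covariances, the two horizons, and the number $\kappa$ and the filter in Assumption~\ref{ass}. It never depends on $N$, the VARX order $\rho$, the confidence parameter $s$, or time. Both $f\lesssim g$ and $f=O(g)$ mean that $\|f\|$ is at most a constant times $g$. The conditional expectation given the offline data is $\Eon$.

\section{Main Results}

The plant is
\begin{equation}\label{eq:plant}
x(t+1)=Ax(t)+Bu(t)+w(t),\qquad y(t)=Cx(t)+Du(t)+v(t),
\end{equation}
with dimensions $n_x,n_u,n_y$, white Gaussian noises $w,v$, a controllable pair $(A,B)$ and an observable pair $(A,C)$. Its SSKF has gain $K$, the matrix $\bar A=A-KC$ is Schur stable, and
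\begin{equation}\label{eq:inno}
\hat x(t+1)=A\hat x(t)+Bu(t)+Ke(t),\qquad y(t)=C\hat x(t)+Du(t)+e(t).
\end{equation}
The innovation $e(t)$ is zero-mean Gaussian with covariance $\Lambda\succ0$. It is independent of the $\sigma$-field $\mathcal F_t$ generated by $\hat x(k),u(k),e(k-1)$ for $k\le t$. Online, $\mathcal F_t$ also contains the offline data, the initialization of the OP, and the inputs planned up to time $t$.

Fix a future horizon $L_\f\ge1$ and a past horizon $L_\p$ not shorter than the lag, so that $\col(C,\dots,CA^{L_\p-1})$ has rank $n_x$. Put $L=L_\p+L_\f$. The offline record is $\{u^\dd(t),y^\dd(t)\}_{t=1-\rho}^N$, where $\rho\ge1$ and $N\ge L+n_x$. Let $\Upsilon$ be the VARX regressor matrix, with columns
\[
\upsilon(t)=\col\big(y^\dd_{[t-\rho:t-1]},u^\dd_{[t-\rho:t]}\big),\qquad t=1,\dots,N.
\]

\begin{assumption}\label{ass}
Let $\tilde u=\col(u^\dd,e^\dd)$ and $\zeta=\col(\hat x^\dd,\tilde u)$. For some $\kappa>0$,
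\begin{equation}\label{eq:pe}
\sum_{t=1-\rho}^N\E\|\zeta(t)\|^2\le\kappa N,\qquad
\E\big[\cH_{L+n_x}(\tilde u_{[1:N]})\cH_{L+n_x}(\tilde u_{[1:N]})^\top\big]\succeq\kappa^{-1}NI,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(i)] $\zeta-\E\zeta$ is the stationary output of a fixed stable finite-dimensional linear time-invariant (LTI) filter driven by white Gaussian noise.
\item[(ii)] $\zeta_{[1-\rho:N]}$ is a $\kappa$-Lipschitz function of a standard Gaussian vector, and $\E[\Upsilon\Upsilon^\top]\succeq\kappa^{-1}NI$.
\end{enumerate}
\end{assumption}

Condition \eqref{eq:pe} asks for bounded power and for a quantitative form of the persistency of excitation used in \cite{wang}. Case (i) covers stable plants in open loop and arbitrary plants under stabilizing LTI feedback. The deterministic part of the excitation is otherwise unrestricted, and $\Upsilon$ may be rank deficient. Case (ii) admits nonlinear and time-varying loops with finite incremental gain.

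\subsection{Poles of the data-driven output predictor}

We first recall the OP of \cite{wang}. Let $\Pi$ be the orthogonal projector onto the row space of $\Upsilon$. The innovation estimates are the VARX residuals, $\cH_1(\hat e^\dd_{[1:N]})=\cH_1(y^\dd_{[1:N]})(I-\Pi)$. Split $\cH_L(u^\dd_{[1:N]})=\col(U_\p,U_\f)$ after $L_\p$ block rows, and do the same for $y^\dd$, $e^\dd$ and $\hat e^\dd$. Set
\[
W=\col(U_\p,U_\f,Y_\p,\hat E_\p,\hat E_\f),\qquad \hat G=Y_\f W^\dagger .
\]
Online, let $u_\p(t)=u_{[t-L_\p:t-1]}$, and define $y_\p,e_\p,\hat e_\p$ in the same way. Let $u_\f(t)$ be a planned input sequence with first block $u(t)$. Starting from some $\hat e_\p(0)$, the OP is the recursion
\begin{equation}\label{eq:op}
\hat y_\f(t)=G\,\col\big(u_\p(t),u_\f(t),y_\p(t),\hat e_\p(t),0\big),\qquad \hat e(t)=y(t)-\hat y(t),
\end{equation}
with $G=\hat G$, where $\hat y(t)$ is the first block of $\hat y_\f(t)$. When $W$ has full row rank, the matrix tested in \cite{wang} is $\Theta=MP$, where
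\[
M=W^\dagger\col(I,0),\qquad P=\col\big(U_\p^+,U_{\f,1},0,Y_\p^+,0,\hat E_\p^+,-Y_{\f,1}\big).
\]
Here the superscript $+$ deletes the first block row and the subscript $1$ selects it. The zero block of $M$ has $n_yL_\f$ rows, and those of $P$ have $n_uL_\f$ and $n_y$ rows. The benchmark $\hat y_\f^\KF(t)$ is the response of \eqref{eq:inno} to the state $\hat x(t)$, the input $u_\f(t)$ and zero future innovations.

A length-$L$ trajectory of \eqref{eq:inno} is parametrized freely by $\sigma=\col(\hat x(t-L_\p),u_\p,u_\f,e_\p,e_\f)$. Hence there are constant matrices $\cB,\cC$ with
\[
\col(u_\p,u_\f,y_\p,e_\p,e_\f)=\cB\sigma,\qquad y_\f=\cC\sigma,
\]
and $\cB$ has full column rank by the choice of $L_\p$. The \emph{exact} coefficient matrices form the nonempty affine space $\cG=\{G:G\cB=\cC\}$.

The matrix $\cO=\col(C,C\bar A,\dots,C\bar A^{L_\p-1})$ has rank $n_x$, because output injection preserves the lag. Let the rows of $\cO_\perp$ be a basis of its left null space. Running the SSKF over the past window gives $e_\p=T_yy_\p+T_uu_\p-\cO\hat x(t-L_\p)$ with constant $T_y,T_u$. Define $\cN$ by
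\[
\cN\col(u_\p,u_\f,y_\p,e_\p,e_\f)=\cO_\perp(e_\p-T_yy_\p-T_uu_\p).
\]
Then $\cN\cB=0$ and $\cN$ has rank $n_yL_\p-n_x$. Its rows are therefore a basis of the left null space of $\cB$, and $\col(\cB^\dagger,\cN)$ is invertible. If $n_yL_\p=n_x$, all terms containing $\cN$ are absent.

Put $\delta=\hat e^\dd-e^\dd$ and
\[
\Delta=\cH_L(\delta_{[1:N]}),\qquad S=\col\big(\cH_1(\hat x^\dd_{[1:N-L+1]}),U_\p,U_\f,E_\p,E_\f\big),\qquad \cJ=\col(0,I_{n_yL}).
\]
With this notation,
\begin{equation}\label{eq:data}
W=\cB S+\cJ\Delta,\qquad Y_\f=\cC S,\qquad \cN\cJ=[\cO_\perp\ \ 0].
\end{equation}
For any $G$, let $G_e$ be the block column that multiplies $\hat e_\p$ in \eqref{eq:op}, and let $F(G)$ be the first block row of $G_e$. We use the controllable companion pair
\[
\cA(G)=\col\big([0\ \ I_{n_y(L_\p-1)}],-F(G)\big),\qquad J=\col(0,I_{n_y}).
\]

\begin{lemma}\label{lem:dyn}
Run \eqref{eq:op} with any $G$. Let $G^\circ\in\cG$, $\tilde G=G-G^\circ$, $\tilde e_\p=\hat e_\p-e_\p$ and $\varphi=\col(u_\p,u_\f,y_\p,e_\p,0)$. Then
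\begin{equation}\label{eq:dyn}
\hat y_\f(t)-\hat y_\f^\KF(t)=G_e\tilde e_\p(t)+\tilde G\varphi(t),\qquad
\tilde e_\p(t+1)=\cA(G)\tilde e_\p(t)-J\tilde G_1\varphi(t).
\end{equation}
If $W$ has full row rank, then $\Theta$ and $\cA(\hat G)$ have the same nonzero eigenvalues.
\end{lemma}
\begin{proof}
We have $\hat y_\f^\KF=G^\circ\varphi$ and $\hat y_\f=G\varphi+G_e\tilde e_\p$, which gives the first identity. Its first block row equals $e(t)-\hat e(t)$, which gives the second.

The matrices $MP$ and $PM$ have the same nonzero eigenvalues. Since $WW^\dagger=I$, the matrix $PM$ acts on $\col(u_\p,u_\f,y_\p,\hat e_\p)$ as follows. It shifts $u_\p$ and appends $u_{\f,1}$, sets $u_\f$ to zero, shifts $y_\p$ and appends $0$, and shifts $\hat e_\p$ and appends $-\hat y$. It is thus block triangular, with a nilpotent block for $(u_\p,u_\f,y_\p)$ and the block $\cA(\hat G)$ for $\hat e_\p$.
\end{proof}

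Accuracy is therefore governed by $\dist(G,\cG)$. Stability is not, because $\cA(G)$ can be unstable for $G\in\cG$. The next lemma singles out stable members of $\cG$. For $\Sigma\succ0$, let $G(\Sigma)$ minimize $\tr(G\cJ\Sigma\cJ^\top G^\top)$ over $\cG$. Since $\cN\cJ$ has full row rank, the minimizer is unique, is continuous in $\Sigma$, and satisfies
\begin{equation}\label{eq:normal}
G(\Sigma)\cJ\,\Sigma\,[\cO_\perp\ \ 0]^\top=0.
\end{equation}

\begin{lemma}\label{lem:toep}
If $\Sigma\succ0$ is block Toeplitz with $n_y\times n_y$ blocks, then $\cA(G(\Sigma))$ is Schur stable.
\end{lemma}
\begin{proof}
Write $G=G(\Sigma)$, $F=F(G)$ and $\cA=\cA(G)$. We apply $G$ to two families of trajectories. Those with zero initial state, zero input and $e_\p=0$ show that $G_1\cJ=[F\ \ I\ \ 0]$. Those with $u=0$ and $y=0$ satisfy $\hat x(k+1)=\bar A\hat x(k)$ and $e=-C\hat x$, and show that $F\cO=-C\bar A^{L_\p}$. The latter identity means that $\cA\cO=\cO\bar A$.

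Let $\xi_{[1:L]}$ be a zero-mean random vector with covariance $\Sigma$. Put $\xi_-=\xi_{[1:L_\p]}$, $\xi_+=\xi_{[2:L_\p+1]}$ and $\varepsilon=\xi(L_\p+1)+F\xi_-$. Then $\xi_+=\cA\xi_-+J\varepsilon$, and $\varepsilon$ has a positive definite covariance. By \eqref{eq:normal}, $\varepsilon$ is uncorrelated with $\cO_\perp\xi_-$.

Suppose $q^*\cA=zq^*$ with $q\ne0$ and $|z|\ge1$. Then $q^*\cO\bar A=zq^*\cO$, so $q^*\cO=0$ by stability of $\bar A$. Thus $q^*$ is a combination of the rows of $\cO_\perp$, and $q^*\xi_-$ is uncorrelated with $\varepsilon$. As $\Sigma$ is block Toeplitz,
\[
\E|q^*\xi_-|^2=\E|q^*\xi_+|^2=|z|^2\,\E|q^*\xi_-|^2+\E|q^*J\varepsilon|^2 .
\]
Hence $q^*J=0$, which contradicts controllability of $(\cA,J)$.
\end{proof}

\begin{remark}
This proof adapts the classical Lyapunov argument for stability of least-squares models with Toeplitz normal equations; see Mullis and Roberts \cite{mullis}. For one output and $\Sigma=I$, the statement is closely related to Kumaresan's theorem on the extraneous zeros of the minimum-norm prediction-error filter \cite{kumaresan}.
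\end{remark}

We now give deterministic conditions under which least squares lands near such a matrix $G(\Sigma)$.

\begin{lemma}\label{lem:pert}
For every $b\ge1$ there are $c_1,\bar c_1>0$ and $\gamma\in(0,1)$ with the following property. Let $S,\Delta$ be any matrices of compatible sizes, $W=\cB S+\cJ\Delta$ and $\hat G=\cC SW^\dagger$. Suppose that, for some $N,\nu,\vartheta>0$ and a symmetric block Toeplitz $\Sigma$,
\begin{gather*}
SS^\top\succeq b^{-1}NI,\qquad b^{-1}I\preceq\Sigma\preceq bI,\qquad \|\Delta\Delta^\top-\nu\Sigma\|\le c_1\nu,\\
\|\Delta S^\top\|+\nu\le\vartheta\sqrt N,\qquad \vartheta^2\le c_1\nu .
\end{gather*}
Then $W$ has full row rank, and
\begin{equation}\label{eq:pert}
\|\hat G\|\le\bar c_1,\qquad \|\cA(\hat G)^k\|\le\bar c_1\gamma^k\quad(k\ge0),\qquad \dist(\hat G,\cG)\le\bar c_1\vartheta/\sqrt N .
\end{equation}
\end{lemma}
\begin{proof}
Take $c_1\le1/(2b)$. The implied constants below may depend on $b$ but not on $c_1$.

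By Lemma~\ref{lem:toep}, the matrices $G(\Sigma)$ with $\Sigma$ as in the statement form a compact set on which $\cA(\cdot)$ is Schur stable. On a compact neighbourhood $\mathcal K$ of this set, the spectral radius is smaller than some $\gamma<1$. Cauchy's formula on $|z|=\gamma$ gives $\|\cA(G)^k\|\lesssim\gamma^k$ on $\mathcal K$. We shall show that $\hat G\in\mathcal K$.

Put $\hat S=\cB^\dagger W=S+\cB^\dagger\cJ\Delta$ and $\Xi=\cN W=[\cO_\perp\ \ 0]\Delta$. The last two hypotheses imply $\nu\le c_1N$. Moreover $\nu I/(2b)\preceq\Delta\Delta^\top\preceq2b\nu I$. For small $c_1$ we obtain
\[
\sigma_{\min}(\hat S)\gtrsim\sqrt N,\qquad \sigma_{\min}(\Xi)\gtrsim\sqrt\nu,\qquad \|\Delta\hat S^\top\|\lesssim\vartheta\sqrt N .
\]
Let $\bar W=\col(\hat S/\sqrt N,\Xi/\sqrt\nu)$. The off-diagonal block of $\bar W\bar W^\top$ is $O(\vartheta/\sqrt\nu)=O(\sqrt{c_1})$. Hence $\sigma_{\min}(\bar W)\gtrsim1$ for small $c_1$, and $W$ has full row rank.

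Let $G_*=G(\Delta\Delta^\top/\nu)$ and write $\hat G-G_*=X_1\cB^\dagger+X_2\cN$. We have $\cC S-G_*W=-G_*\cJ\Delta$, and \eqref{eq:normal} gives $G_*\cJ\Delta\Xi^\top=0$. The normal equations $(\cC S-\hat GW)\bar W^\top=0$ therefore read
\[
\big[\sqrt N X_1\ \ \sqrt\nu X_2\big]\bar W\bar W^\top=-\big[G_*\cJ\Delta\hat S^\top/\sqrt N\ \ \ 0\big].
\]
Since $G(\cdot)$ is bounded on compact sets of positive definite matrices, the right side is $O(\vartheta)$. Thus $X_1=O(\vartheta/\sqrt N)$ and $X_2=O(\vartheta/\sqrt\nu)$. As $G_*+X_2\cN\in\cG$, the bound on $\dist(\hat G,\cG)$ follows.

Finally, $\hat G-G_*=O(\sqrt{c_1})$, and $G_*-G(\Sigma)\to0$ uniformly as $c_1\to0$, by uniform continuity. So $\hat G\in\mathcal K$ for small $c_1$.
\end{proof}

\subsection{Stability and accuracy from finite data}

For $s\ge1$, define $\eta\ge1$ by
\begin{equation}\label{eq:eta}
\eta^2=s+\frac{\rho^3}{N}+N\|\bar A^\rho\|^2 .
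\end{equation}
The three terms account for the confidence level, overfitting of the VARX model, and its truncation. Extend $\delta$ by zero outside $[1,N]$ and put $\Delta_0=\cH_L(\delta_{[2-L:N+L-1]})$. The matrix $T=\Delta_0\Delta_0^\top$ is block Toeplitz. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:prob}
Under Assumption~\ref{ass}, there are constants $c_2,\bar c_2>0$ such that, if $s\ge1$ and $\rho+s\le c_2\sqrt N$, the following hold with probability at least $1-\bar c_2e^{-s}$.
\begin{enumerate}
\item[(a)] $SS^\top\succeq\bar c_2^{-1}NI$, $\ \|\Delta S^\top\|\le\bar c_2\eta\sqrt N$, $\ \|T\|\le\bar c_2(\rho+\eta^2)$, and $\|\Delta\Delta^\top-T\|\le\bar c_2\eta^2$.
\item[(b)] If also $\eta^2\le c_2\rho$, then $T\succeq\bar c_2^{-1}\rho I$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there are constants $c,\bar c>0$ and $\gamma\in(0,1)$ with the following property. If $s\ge1$ and
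\begin{equation}\label{eq:cond}
\eta^2\le c\rho,
\end{equation}
then, with probability at least $1-\bar ce^{-s}$ over the offline data, the OP \eqref{eq:op} with $G=\hat G$ satisfies all of the following.
\begin{enumerate}
\item[(a)] $W$ has full row rank, and the spectral radius of $\Theta$ is at most $\gamma$.
\item[(b)] For every online trajectory, every initialization and all $t\ge0$,
\begin{equation}\label{eq:path}
\|\hat y_\f(t)-\hat y_\f^\KF(t)\|\le\bar c\,\gamma^t\|\tilde e_\p(0)\|+\frac{\bar c\,\eta}{\sqrt N}\sum_{k=0}^t\gamma^{t-k}\|\varphi(k)\| .
\end{equation}
\item[(c)] If $\sup_t\Eon\|\varphi(t)\|^2\le m$ and $\Eon\|\tilde e_\p(0)\|^2<\infty$, then
\[
\limsup_{t\to\infty}\Eon\|\hat y_\f(t)-\hat y^\KF_\f(t)\|^2\lesssim\frac{m\eta^2}{N},\qquad
\limsup_{t\to\infty}\Eon\|\hat e(t)\|^2-\tr\Lambda\lesssim\frac{m\eta^2}{N}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{eq:cond} implies $s\le c\rho$ and $\rho^2\le cN$. For small $c$, both parts of Lemma~\ref{lem:prob} therefore apply. On its event, use Lemma~\ref{lem:pert} with
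\[
b=\max(1,2\bar c_2),\qquad \nu=\rho,\qquad \Sigma=T/\rho,\qquad \vartheta=(\bar c_2+1)\eta .
\]
Its hypotheses hold for small $c$, because $\rho\le\sqrt N\le\eta\sqrt N$ and $\eta^2\le c\rho$. Now \eqref{eq:pert} and Lemma~\ref{lem:dyn} give (a). Iterating \eqref{eq:dyn}, with $G^\circ$ a point of $\cG$ nearest to $\hat G$, gives (b). Minkowski's inequality turns (b) into the first bound in (c). The second follows because $\hat e(t)=e(t)+\hat y^\KF(t)-\hat y(t)$ and $e(t)$ is independent of $\mathcal F_t$.
\end{proof}

\begin{remark}
Since $\|\bar A^\rho\|$ decays geometrically, \eqref{eq:cond} holds with $s=c\rho/3$ whenever $\rho$ lies between a large multiple of $\log N$ and a small multiple of $\sqrt N$. In that range, $\Theta$ is unstable with probability at most $\bar ce^{-c\rho/3}$. If
\begin{equation}\label{eq:range}
N\|\bar A^\rho\|^2\le1\qquad\text{and}\qquad\rho^3\le N,
\end{equation}
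then $\eta^2\le3s$. The excess error is then $O(ms/N)$ with probability at least $1-\bar ce^{-s}$, for $1\le s\le c\rho/3$. The choice $\rho=\lfloor N^{1/3}\rfloor$ satisfies \eqref{eq:range} for large $N$ and uses no knowledge of the plant.
\end{remark}

\begin{remark}
The OP is more accurate than the innovation estimates from which it is built. By Lemma~\ref{lem:prob}(b), their error $N^{-1}\sum_t\|\delta(t)\|^2$ is at least of order $\rho/N$. Under \eqref{eq:range}, the second regression removes the factor $\rho$. This supports the expectation in \cite[Remark 4]{wang} that a fixed window with innovations avoids the variance of a long window.
\end{remark}

\subsection{A predictor that is stable for every data record}

Section~\ref{sec:ex} shows that the exceptional event in Theorem~\ref{thm:main} cannot be removed for the unmodified OP. It can be removed by penalizing the coefficients of the innovation estimates. For $\lambda>0$, the matrix
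\begin{equation}\label{eq:ridge}
\hat G_\lambda=[Y_\f\ \ 0]\,[W\ \ \sqrt\lambda\,\cJ]^\dagger
\end{equation}
minimizes $\|Y_\f-GW\|_F^2+\lambda\|G\cJ\|_F^2$. Enforcing stability by regularization is an idea from subspace identification \cite{vangestel}. The point here is that the weight $\sqrt N$ is large enough to control the extra poles and small enough to preserve the rate.

\begin{algorithm}[ht]
\caption{Regularized data-driven OP}\label{alg}
\begin{algorithmic}[1]
\State Compute the VARX residuals, form $W$, and set $\lambda=\sqrt N$.
\State Double $\lambda$ as long as $X=\cA(\hat G_\lambda)X\cA(\hat G_\lambda)^\top+I$ has no solution with $0\prec X\preceq NI$.
\State Obtain $G$ by clipping the entries of $\hat G_\lambda$ to $[-N,N]$, and run \eqref{eq:op}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reg}
Algorithm~\ref{alg} has the following properties.
\begin{enumerate}
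\item[(a)] For every data record, Step 2 terminates and $\cA(G)$ is Schur stable.
\item[(b)] Under Assumption~\ref{ass}, there are constants $c,\bar c>0$ and $\gamma\in(0,1)$ such that \eqref{eq:path} holds with probability at least $1-\bar ce^{-s}$ whenever $s\ge1$ and $\rho+\eta^2\le c\sqrt N$.
\item[(c)] Let Assumption~\ref{ass} and \eqref{eq:range} hold. Let $\E\|\tilde e_\p(0)\|^2<\infty$, and let $\sup_t\Eon\|\varphi(t)\|^2\le m$ almost surely for a number $m$. Then, with expectation over both offline and online data,
\[
\limsup_{t\to\infty}\E\|\hat y_\f(t)-\hat y^\KF_\f(t)\|^2\lesssim\frac mN,\qquad
\limsup_{t\to\infty}\E\|\hat e(t)\|^2-\tr\Lambda\lesssim\frac mN .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Comparison with $G=0$ gives $\lambda\|\hat G_\lambda\cJ\|_F^2\le\|Y_\f\|_F^2$, so $F(\hat G_\lambda)\to0$ as $\lambda\to\infty$. For $F=0$, the Lyapunov equation has a solution $0\prec X\preceq L_\p I\prec NI$. By continuity, Step 2 terminates. At termination $X\succeq I$ and $\cA X\cA^\top\preceq(1-1/N)X$, where $\cA=\cA(\hat G_\lambda)$. Hence
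\begin{equation}\label{eq:crude}
\|\cA^k\|^2\le N(1-1/N)^k .
\end{equation}
In particular $\|F(\hat G_\lambda)\|\le\sqrt N$, so clipping does not change $\cA$.

(b) By \eqref{eq:data} and \eqref{eq:ridge}, $\hat G_\lambda$ is the matrix of Lemma~\ref{lem:pert} for the pair $[S\ \ 0]$ and $[\Delta\ \ \sqrt\lambda I]$. Take $\nu=\lambda=\sqrt N$, $\Sigma=I$ and $\vartheta=(\bar c_2+1)\eta$. On the event of Lemma~\ref{lem:prob}(a), $\|\Delta\Delta^\top\|\le\|T\|\le\bar c_2c\nu$ and $\vartheta^2\lesssim c\nu$. So \eqref{eq:pert} holds for small $c$. Since $c\sqrt N\ge1$, a small $c$ also makes $N$ large. By \eqref{eq:pert}, the first test in Step 2 then succeeds and nothing is clipped. Lemma~\ref{lem:dyn} gives \eqref{eq:path}.

(c) Put $g=\dist(G,\cG)\big(1+\|G\|\sum_{k\ge0}\|\cA^k\|\big)$. Clipping and \eqref{eq:crude} give $g\lesssim N^4$ for every record. For $N$ above a constant, the proof of (b) gives $Ng^2\lesssim s$ with probability at least $1-\bar ce^{-s}$, for all $1\le s\le c\sqrt N/2$. Integrating the tail,
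\[
\E[Ng^2]\lesssim1+N^9e^{-c\sqrt N/2}\lesssim1 .
\]
For the remaining values of $N$, the bound $g\lesssim N^4$ suffices. In \eqref{eq:dyn}, the response to $\tilde e_\p(0)$ tends to zero in mean square by \eqref{eq:crude}. By Minkowski's inequality, the response to $\varphi$ has conditional second moment at most $mg^2$. Taking expectations proves the first bound, and the second follows as in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Application to data-driven predictive control}

Theorem~\ref{thm:main}(c), like \cite[Theorem 4]{wang}, presupposes bounded second moments online. Because \eqref{eq:path} holds along every trajectory, this can be proved when the OP itself closes an unconstrained loop. Consider the receding-horizon law that applies the first block of the minimizer of
\begin{equation}\label{eq:mpc}
\min_{u_\f(t)}\ \|\hat y_\f(t)-r_\f(t)\|_Q^2+\|u_\f(t)\|_R^2,\qquad Q,R\succ0,
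\end{equation}
for a bounded reference $r_\f$. With \eqref{eq:op} this is the unconstrained Inno-DeePC scheme of \cite{wang}. With $\hat y_\f^\KF$ in place of $\hat y_\f$ it is the model-based scheme SSKF-MPC, whose feedback part we write as $-K_{\rm c}\hat x(t)$. In the next statement, constants may also depend on $Q$ and $R$.

\begin{clr}\label{cor:control}
Let $A-BK_{\rm c}$ be Schur stable and let $c$ in \eqref{eq:cond} be small enough. On the event of Theorem~\ref{thm:main}, the Inno-DeePC loop is exponentially stable. If $(u^\circ,y^\circ)$ is the SSKF-MPC trajectory driven by the same innovations, and the initial conditions have finite second moments, then
\[
\limsup_{t\to\infty}\Eon\big[\|u(t)-u^\circ(t)\|^2+\|y(t)-y^\circ(t)\|^2\big]\lesssim\Big(1+\sup_t\|r_\f(t)\|^2\Big)\frac{\eta^2}{N}.
\]
\end{clr}
\begin{proof}
Let $\chi=\col(\tilde e_\p,\hat x,u_\p,y_\p,e_\p)$. By \eqref{eq:dyn} and $R\succ0$, the minimizer of \eqref{eq:mpc} is linear in $(\chi,r_\f)$, with coefficients that are Lipschitz in $\tilde G$ on bounded sets. Hence
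\[
\chi(t+1)=A_{\rm cl}\chi(t)+B_{\rm cl}\col(e(t),r_\f(t)).
\]
By \eqref{eq:pert}, $(A_{\rm cl},B_{\rm cl})$ is within $O(\eta/\sqrt N)$ of the pair $(A^\circ,B^\circ)$ obtained by deleting the two $\tilde G$ terms in \eqref{eq:dyn}. The matrix $A^\circ$ is bounded and block triangular. Its diagonal blocks are $\cA(\hat G)$, $A-BK_{\rm c}$ and a nilpotent shift, so its powers decay geometrically with constant rate and prefactor. Since $\eta^2/N\le c\rho/N\le c^2$, the same holds for $A_{\rm cl}$ when $c$ is small.

The loop $(A^\circ,B^\circ)$ started from $\tilde e_\p(0)=0$ is SSKF-MPC. The difference of the two states obeys a recursion with matrix $A_{\rm cl}$, driven by $O(\eta/\sqrt N)$ times the SSKF-MPC state, $e$ and $r_\f$. The claim follows because $u(t)$ and $y(t)$ are components of $\chi(t+1)$.
\end{proof}

\section{Analytical Examples}\label{sec:ex}

\subsection{Optimality of the rate}

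A standard two-point argument shows that the bound $s/N$ cannot be improved, even when only $D$ is unknown.

\begin{theorem}\label{thm:lower}
Let $A$ be Schur stable, the noise in steady state, and the offline input deterministic with $\sum_{t=1-\rho}^N\|u^\dd(t)\|^2\le\kappa N$. Let the online input be standard white Gaussian noise independent of everything else. There is a constant $c>0$ such that, for each $s\ge1$, two values $D_0,D_1$ of $D$ have the following property. Any method that turns the offline data into an LTI predictor satisfies, on one of the two plants and with probability at least $e^{-s}/4$,
\[
\liminf_{t\to\infty}\Eon\|y(t)-\hat y(t)\|^2\ge\tr\Lambda+cs/N .
\]
\end{theorem}
\begin{proof}
Let $\|D_1-D_0\|_F=h$. The two offline output records are Gaussian with a common covariance, and their means differ in norm by at most $h\sqrt{\kappa N}$. The covariance is bounded below by a positive constant, because the inverse noise filter $I-C(zI-\bar A)^{-1}K$ is bounded on $|z|=1$. The Kullback--Leibler divergence is therefore $O(h^2N)$, and it is at most $s$ if $h^2=4cs/N$ with $c$ small.

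Let $\hat D$ be the coefficient of $u(t)$ in $\hat y(t)$. By independence of $u(t)$, the excess error on plant $i$ is at least $\|\hat D-D_i\|_F^2$. Any test between two laws with divergence at most $s$ errs with probability at least $e^{-s}/4$ under one of them \cite[Theorem 2.2]{tsybakov}. Apply this to the test that selects the $D_i$ nearest to $\hat D$. When it errs, $\|\hat D-D_i\|_F\ge h/2$.
\end{proof}

Changing $D$ only adds a linear function of $u$ to $y$. This leaves $\Pi$ and $\hat e^\dd$ unchanged, and also the prediction errors of the unmodified OP when $W$ has full row rank. Theorem~\ref{thm:main} thus gives the same bound on both plants.

\subsection{Necessity of the conditions on the VARX order}

Least-squares models of stable systems can be unstable when the input is coloured \cite{ss}. The next two examples show a similar effect in the extra pole of the OP. Consider
\begin{equation}\label{eq:ex}
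x(t+1)=ax(t)+u(t)+w(t),\qquad y(t)=x(t)+v(t),\qquad L_\p=2,\quad L_\f=1,
\end{equation}
in steady state, with $0\le a\le1/2$ and independent $w,v$ of variance $1/2$. The Riccati equation gives $\Lambda=1+O(a^2)$, $\bar A=a/(2\Lambda)$ and $K=a-\bar A$. Let $\mathcal U$ be the event that $\Theta$ has a real eigenvalue of modulus greater than one.

\begin{theorem}\label{thm:counter}
In both cases below, Assumption~\ref{ass} holds for all large $N$, with $\kappa$ and the filter independent of $\rho$.
\begin{enumerate}
\item[(a)] Let $a=0$, and let $u^\dd(t)$ equal $1$ if $5$ divides $t$ and $0$ otherwise. There is a constant $\bar c$ such that $\liminf_{N\to\infty}\Prob(\mathcal U)\ge e^{-\bar c\rho}$ for every fixed $\rho\ge4$.
\item[(b)] There is $a>0$ such that, for every fixed $\rho\ge3$, some multisine input gives $\lim_{N\to\infty}\Prob(\mathcal U)=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
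We omit the superscript $\dd$. In both cases the limiting Gram matrix of four consecutive shifts of $u$ is a fixed positive multiple of $I$. This gives \eqref{eq:pe}, and case (i) of Assumption~\ref{ass} holds because the input is deterministic.

\emph{A formula for the extra pole.} Take $\cO_\perp=[-\bar A\ \ 1]$. As $G$ ranges over $\cG$, $F(G)$ ranges over the line $F\cO=-\bar A^2$. Choose $G^\circ\in\cG$ with $F(G^\circ)=[0\ \ {-\bar A}]$. With $\xi(t)=\delta(t)-\bar A\delta(t-1)$, we have
\[
\Xi=\cN W=[\xi(2)\ \cdots\ \xi(N-1)],\qquad \Xi_+:=G^\circ\cJ\Delta=[\xi(3)\ \cdots\ \xi(N)].
\]
Let $\Pi_\perp$ be the orthogonal projector onto the null space of $S$, and put
\[
p_N=\frac{\Xi_+\Pi_\perp\Xi^\top}{\Xi\,\Pi_\perp\Xi^\top}.
\]
Suppose that $\sigma_{\min}(S)\gtrsim\sqrt N$, that $0<\|\Delta\|\le b\|\Xi\Pi_\perp\|$, and that $\alpha=\|\Delta\|/\sqrt N$ is small in terms of $b$. Replacing $S$ by $\hat S=\cB^\dagger W$ changes $\Pi_\perp$ by $O(\alpha)$, so $W$ has full row rank. Since $Y_\f=G^\circ W-\Xi_+$, we have $\hat G=G^\circ-X_1\cB^\dagger-X_2\cN$, where $X_1,X_2$ are the coefficients in the regression of $\Xi_+$ on $\hat S$ and $\Xi$. With constants depending on $b$, it follows that
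\[
X_2=p_N+O(\alpha),\qquad X_1=(\Xi_+-X_2\Xi)\hat S^\dagger=O(\alpha).
\]
Thus $F(\hat G)=[p_N\bar A\ \ \ {-\bar A-p_N}]+O(\alpha)$. Coefficientwise,
\begin{equation}\label{eq:char}
\det(zI-\cA(\hat G))=(z-\bar A)(z-p_N)+O(\alpha).
\end{equation}

(a) Here $y(t)=u(t-1)+e(t)$, $\Lambda=1$ and $\bar A=0$, so $-\delta$ is the projection of $e$ onto the row space of $\Upsilon$. That space is spanned by the indicators of the five residue classes of $t$ modulo $5$ and by $e(t-1),\dots,e(t-\rho)$. After scaling, these rows are asymptotically orthonormal. By the martingale central limit theorem, their inner products with $e$ converge in law to independent standard Gaussians $\pi_0,\dots,\pi_4,\beta_1,\dots,\beta_\rho$. In particular, $\|\Delta\|$ is bounded in probability.

The rows of $S$ are $u(t),\dots,u(t-3)$, which are the indicators of the classes $0,\dots,3$, together with $e(t),e(t-1),e(t-2)$. Project them out. Up to a common sign, $\delta(t)$ retains the coefficient $\pi_4$ on class $4$ and $\beta_k$ on $e(t-k)$ for $3\le k\le\rho$. Likewise $\delta(t-1)$ retains $\pi_3$ on class $4$ and $\beta_{k-1}$ on $e(t-k)$ for $3\le k\le\rho+1$. The numerator and denominator of $p_N$ therefore converge jointly in law to those of
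\[
p=\frac{\pi_3\pi_4+\sum_{k=3}^{\rho}\beta_{k-1}\beta_k}{\pi_3^2+\sum_{k=2}^\rho\beta_k^2}.
\]
So $b$ can be taken bounded in probability, while $\alpha\to0$ in probability. By \eqref{eq:char} and Lemma~\ref{lem:dyn}, $\liminf_N\Prob(\mathcal U)\ge\Prob(p>1)$. The event
\[
\textstyle\sum_k\beta_k^2\le2\rho,\qquad \sqrt\rho\le\pi_3\le2\sqrt\rho,\qquad \pi_4\ge7\sqrt\rho
\]
has probability at least $e^{-\bar c\rho}$. On it, the numerator of $p$ exceeds the denominator by at least $5\rho-4\rho>0$.

(b) Define
\[
\tau_0=\tfrac16,\qquad \tau_1=\dots=\tau_\rho=0,\qquad \tau_{\rho+1}=\tfrac1{12},\qquad \tau_{\rho+2}=\tfrac18 .
\]
The Toeplitz matrix $[\tau_{|i-j|}]_{i,j=0}^{\rho+2}$ is positive semidefinite and singular. Indeed, its interior block is $I/6$, and the Schur complement of that block is the $2\times2$ matrix with all entries $1/8$. By Carath\'eodory's theorem \cite[Section 4.1]{gs}, such a sequence consists of the Fourier coefficients of a finitely supported positive measure on the circle. The measure can be symmetrized, since the $\tau_k$ are real. Hence some real multisine $u$ has autocorrelations $\tau_0,\dots,\tau_{\rho+2}$.

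Use the inner product $\langle f,g\rangle=\lim_NN^{-1}\sum_{t=1}^Nf(t)g(t)$, which exists almost surely for the signals below. Let $\psi(t)$ be the residual of $\hat x(t-\rho)$ after projection on the entries of $\upsilon(t)$. Let $p(a)$ be the ratio $p_N$ evaluated in this inner product, with $\psi$ in place of $\delta$.

First take $a=0$, so that $\hat x(t-\rho)=u(t-\rho-1)$. The signal $f(t)=u(t-\rho-1)-u(t)/2$ is orthogonal to $u(t),\dots,u(t-\rho)$ and satisfies
\[
\langle f,f\rangle=\tfrac18,\qquad \langle f(t),f(t-1)\rangle=-\tfrac1{16},\qquad \langle f(t-1),u(t)\rangle=\tfrac18 .
\]
The entries of $\upsilon(t)$ span the same space as the orthogonal family
\[
u(t),\dots,u(t-\rho),\qquad e(t-1),\dots,e(t-\rho+1),\qquad f(t)+e(t-\rho).
\]
Hence $9\psi(t)=8f(t)-e(t-\rho)$. This signal has squared norm $9$ and inner product $-4$ with $9\psi(t-1)$, and it is orthogonal to the rows of $S$. The signal $9\psi(t-1)$ has inner product $1$ with $u(t)$ and is orthogonal to the other rows of $S$, so its projection on them has squared norm $6$. Therefore $p(0)=-4/(9-6)=-4/3$.

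Now let $a>0$, keeping $\Lambda^{-1/2}e$ fixed. Any $\rho+1$ consecutive shifts of $\sqrt6\,u$ are orthonormal, and so are the shifts of $\Lambda^{-1/2}e$. Also,
\[
\hat x(t)=\sum_{j\ge0}a^j\big(u(t-1-j)+Ke(t-1-j)\big).
\]
It follows that the map $q\mapsto q^\top\upsilon(\cdot)$ is bounded above and below at $a=0$ and changes by $O(a)$ in operator norm, uniformly in $\rho$. So $\psi$ and the rows of $S$ change by $O(a)$. The denominator of $p(a)$ stays bounded away from zero, and $p(a)=-4/3+O(a)$, uniformly in $\rho$.

For fixed $\rho$, the VARX coefficients converge almost surely. By the identity \eqref{eq:delta} in the Appendix, $\delta$ then converges in empirical norm to $\bar A^\rho\psi$, and $\bar A\ne0$. Hence $p_N\to p(a)$, and \eqref{eq:char} holds for large $N$ with $b=O(1)$ and $\alpha=O(a)$. For a small $a$ independent of $\rho$, $\Theta$ eventually has a real eigenvalue close to $-4/3$, almost surely.
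\end{proof}

\begin{remark}
In (a), the VARX model is exact and the innovation estimates are consistent. Together with Theorem~\ref{thm:main}, the example shows that the limiting probability of instability is exponential in $\rho$ and does not vanish as $N$ grows. Part (b) shows that the term $N\|\bar A^\rho\|^2$ cannot be deleted from \eqref{eq:cond}, however large $\rho$ is. Instability can thus come from a VARX order that is too small for the sample size, as well as from the overfitting observed in \cite{wang}.
\end{remark}

\begin{remark}
In these examples the prediction error does diverge. Take zero online input and $\hat e_\p(0)=0$. Let $q^\top\cA(\hat G)=zq^\top$ with real $z$, $|z|>1$ and $q^\top J=1$. For numbers $g_1,g_2$ determined by $\hat G$,
\[
q^\top\hat e_\p(t)=\sum_{k=0}^{t-1}z^{t-1-k}\big(y(k)+g_1y(k-1)+g_2y(k-2)\big).
\]
For $t\ge3$, the coefficients of $v(-2),v(-1),v(0)$ are $z^{t-1}$ times $g_2$, $g_1+g_2/z$ and $1+g_1/z+g_2/z^2$. They cannot all vanish, so the variance grows at least as $z^{2t}$. In particular, Theorem~\ref{thm:reg}(c) is false for the unmodified OP in example (a).
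\end{remark}

\section{Concluding Remarks}

Under quantitative excitation, Schur stability of the innovation-based OP holds with high probability for every admissible past horizon, and the OP approaches the SSKF at the optimal rate $1/N$. Stability for every data record is false for the unmodified OP and true after regularization, at no cost in the rate. Three questions remain. We do not know whether the upper restriction $\rho\lesssim\sqrt N$ is necessary. Our constants are not explicit, and we do not claim the Cram\'er--Rao constant. Finally, Corollary~\ref{cor:control} does not treat input or output constraints, although \eqref{eq:path} remains valid in their presence.

\section*{Appendix: Errors of the Innovation Estimates}

This appendix proves Lemma~\ref{lem:prob}. The superscript $\dd$ is omitted, and $\be,\hat\be,\bd$ denote the matrices with columns $e(t),\hat e(t),\delta(t)$ for $t=1,\dots,N$. We need two tools of a standard kind.

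\begin{lemma}\label{lem:conc}
Let $H$ be a matrix with $n$ rows that is a function of a standard Gaussian vector. Suppose that, for every unit vector $q$, the row $q^\top H$ is $\sqrt\mu$-Lipschitz and $\E\|q^\top H\|^2\le1$. If $s\ge1$ and $\mu(n+s)\le1$, then $\|HH^\top-\E HH^\top\|\lesssim\sqrt{\mu(n+s)}$ with probability at least $1-2e^{-s}$.
\end{lemma}
\begin{proof}
For $f=\|q^\top H\|$, the Gaussian Poincar\'e and concentration inequalities \cite[Theorems 3.20 and 5.6]{blm} give ${\rm Var}\,f\le\mu$ and $\Prob(|f-\E f|>\sqrt{2\mu x})\le2e^{-x}$. Outside this event, $|f^2-\E f^2|\le2\sqrt{2\mu x}+2\mu x+\mu$. Take $x=s+n\log9$ and a union bound over a $1/4$-net of the unit sphere with at most $9^n$ points. The norm of a symmetric matrix is at most twice the largest modulus of its quadratic form on such a net.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $H$ be an $n\times N$ matrix whose column $H_t$ is $\mathcal F_t$-measurable, and let $b>0$. On an extended probability space there are $n_y\times n$ matrices $\Gamma,\Gamma'$, each with independent standard Gaussian entries, such that on the event $\{HH^\top\preceq bI\}$,
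\begin{equation}\label{eq:couple}
\Lambda^{-1/2}\be H^\top=\sqrt b\,\Gamma-\Gamma'(bI-HH^\top)^{1/2}.
\end{equation}
For $s\ge1$, except with probability $2e^{-s}$, we have $\|\Gamma\|,\|\Gamma'\|\lesssim\sqrt{n+s}$, and hence $\|\be H^\top\|\lesssim\sqrt{b(n+s)}$ on that event.
\end{lemma}
\begin{proof}
Replace the columns by zero from the first $t$ at which $\sum_{k\le t}H_kH_k^\top\preceq bI$ fails. This preserves measurability, so we may assume that $HH^\top\preceq bI$ always. Take $\Gamma'$ independent of the data and define $\Gamma$ by \eqref{eq:couple}. For a fixed matrix $X$,
\[
\exp\Big({\rm i}\sum_{k\le t}(XH_k)^\top\Lambda^{-1/2}e(k)+\frac12\sum_{k\le t}\|XH_k\|^2\Big)
\]
is a bounded martingale with mean one. Integrating first over $\Gamma'$ therefore gives
\[
\E\exp\big({\rm i}\sqrt b\,\tr X^\top\Gamma\big)=\exp\big(-b\|X\|_F^2/2\big).
\]
So $\Gamma$ is standard Gaussian. The norm bounds follow from Gaussian concentration of the Frobenius norm.
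\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
We intersect a fixed number of events, each of probability $1-O(e^{-s})$. Implied constants do not depend on $c_2$, which is taken small.

\emph{Step 1: expected excitation.} Up to the order of its rows, $S$ has columns $\sigma(t)=\col(\hat x(t),\tilde u_{[t:t+L-1]})$. Let $\sum_{i=0}^{n_x}\alpha_iz^i$ be the characteristic polynomial of $A$. By the Cayley--Hamilton theorem,
\[
\sum_{i=0}^{n_x}\alpha_i\sigma(t+i)=\mathcal M\,\tilde u_{[t:t+L+n_x-1]}
\]
for a constant matrix $\mathcal M$. Its state rows involve only $\tilde u_{[t:t+n_x-1]}$ and have rank $n_x$, by controllability of $(A,[B\ K])$. Its other rows are unit triangular in $\tilde u_{[t+n_x:t+L+n_x-1]}$. So $\mathcal M$ has full row rank. Since $\|q^\top\mathcal M\cH_{L+n_x}(\tilde u_{[1:N]})\|\le\sum_i|\alpha_i|\,\|q^\top S\|$, condition \eqref{eq:pe} gives $\lambda_{\min}(\E SS^\top)\gtrsim N$. This is a version of the quantitative fundamental lemma of \cite{robust}.

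\emph{Step 2: one Gram matrix.} Multiply $\Upsilon$ on the left by a deterministic matrix to obtain $Z$ with $\E ZZ^\top=I$, with $O(\rho)$ rows, and almost surely with the same row space. Let $e_1(t)$ be the first entry of $\Lambda^{-1/2}e(t)$, and put
\[
V=N^{-1/2}\big[e_1(t-k)\big]_{1\le k\le\rho,\ 1\le t\le N},\qquad \bx=[\hat x(1-\rho)\ \cdots\ \hat x(N-\rho)] .
\]
Then $\E VV^\top=I$. Let $\Omega$ be the matrix with $N$ columns and $O(1)$ rows that stacks
\begin{itemize}
\item the matrix $N^{-1/2}\bx$;
\item the matrices $N^{-1/2}[0\ \ S\ \ 0]$ with $j$ leading zero columns, for $0\le j<L$;
\item the first $L-1$ and the last $L-1$ rows of $I_N$.
\end{itemize}
Set $H=\col(Z,V,\Omega)$. For unit $q$, \eqref{eq:pe} gives $\E\|q^\top H\|^2\lesssim1$. We claim that $q^\top H$ is an $O(\sqrt{\rho/N})$-Lipschitz function of a standard Gaussian vector.

In both cases of Assumption~\ref{ass}, $\zeta_{[1-\rho:N]}$ is an $O(1)$-Lipschitz function of such a vector. In case (i) this holds because it is Gaussian with bounded spectral density. A filter with $O(\rho)$ coefficients of unit total Euclidean norm has gain $O(\sqrt\rho)$. This proves the claim for $V$ and $\Omega$, and for $Z$ in case (ii).

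In case (i), the spectral density of $q^\top(\upsilon(t)-\E\upsilon(t))$ is a nonnegative trigonometric polynomial of degree $O(\rho)$ divided by a fixed positive one. A nonnegative trigonometric polynomial of degree $n$ is at most $2n+1$ times its mean. The covariance matrix of the Gaussian row $q^\top\Upsilon$ therefore has norm
\[
O\big(\rho\,{\rm Var}(q^\top\upsilon(t))\big)=O(\rho/N)\,\E\|q^\top\Upsilon\|^2 .
\]
This proves the claim for $Z$ as well. After a constant rescaling, Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:gram}
\|HH^\top-\E HH^\top\|\le\epsilon:=\bar c_3\sqrt{\rho(\rho+s)/N}\le\bar c_3c_2
\end{equation}
for a constant $\bar c_3$. For small $c_2$ we have $\epsilon\le1/2$ and, by Step 1, $\lambda_{\min}(SS^\top)\gtrsim N$.

\emph{Step 3: upper bounds.} Iterating $\hat x(t+1)=\bar A\hat x(t)+(B-KD)u(t)+Ky(t)$ shows that $y(t)-e(t)-C\bar A^\rho\hat x(t-\rho)$ is a fixed linear function of $\upsilon(t)$. Hence
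\begin{equation}\label{eq:delta}
\bd=-\be\Pi+C\bar A^\rho\bx(I-\Pi).
\end{equation}
By \eqref{eq:gram}, $\|\Omega\|\lesssim1$, so the second term is $O(\sqrt N\|\bar A^\rho\|)=O(\eta)$. Apply Lemma~\ref{lem:couple} to $Z$, to $\E[\Omega Z^\top]Z$ and to $N^{-1/2}\bx$. All three have $\mathcal F_t$-measurable columns and, by \eqref{eq:gram}, bounded norm. The last two have $O(1)$ rows. Thus
\[
\|\be Z^\top\|\lesssim\sqrt{\rho+s},\qquad \|\be Z^\top\E[Z\Omega^\top]\|\lesssim\sqrt s,\qquad \|\be\bx^\top\|\lesssim\sqrt{Ns}.
\]
Now $\Pi=Z^\top(ZZ^\top)^{-1}Z$, and \eqref{eq:gram} gives $(ZZ^\top)^{-1}Z\Omega^\top=\E[Z\Omega^\top]+O(\epsilon)$. Since $\rho s\le N$,
\[
\|\be\Pi\Omega^\top\|\lesssim\sqrt s+\epsilon\sqrt{\rho+s}\lesssim\sqrt s+\rho^{3/2}/\sqrt N\lesssim\eta .
\]
Together with \eqref{eq:delta}, this yields
\begin{equation}\label{eq:upper}
\|\bd\|^2\lesssim\rho+\eta^2,\qquad \|\bd\,\Omega^\top\|\lesssim\eta,\qquad \|\hat\be\bx^\top\|\lesssim\eta\sqrt N .
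\end{equation}
The first bound controls $\|T\|\le L\|\bd\|^2$. The block rows of $N^{-1/2}\Delta S^\top$ are submatrices of $\bd\,\Omega^\top$, so $\|\Delta S^\top\|\lesssim\eta\sqrt N$. The first and last $L-1$ values of $\delta$ are columns of $\bd\,\Omega^\top$. They are the only nonzero entries in the $2(L-1)$ columns by which $\Delta_0$ extends $\Delta$, so $\|T-\Delta\Delta^\top\|\lesssim\eta^2$. This proves (a).

\emph{Step 4: lower bound.} Assume $\eta^2\le c_2\rho$. In particular $\rho\ge1/c_2$ is large. We test $\delta$ against lagged innovations. For $1\le k\le\rho$, the filter recursion shows that $e(t-k)+C\bar A^{\rho-k}\hat x(t-\rho)$ is a fixed linear function of $\upsilon(t)$. Since $\hat\be\Upsilon^\top=0$ and $\sum_j\|\bar A^j\|<\infty$, \eqref{eq:upper} gives
\[
\|\hat\be V^\top\|\lesssim N^{-1/2}\|\hat\be\bx^\top\|\lesssim\eta .
\]
Apply Lemma~\ref{lem:couple} to $V$ with $b=1+\epsilon$. By \eqref{eq:gram}, $0\preceq bI-VV^\top\preceq2\epsilon I$. Hence
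\begin{equation}\label{eq:h}
[h(1)\ \cdots\ h(\rho)]:=\bd V^\top=\hat\be V^\top-\be V^\top=-\sqrt{1+\epsilon}\,\Lambda^{1/2}\Gamma+O(\sqrt{c_2\rho}),
\end{equation}
where $\Gamma$ is an $n_y\times\rho$ standard Gaussian matrix.

The depth-$L$ block Hankel matrix of the columns of $\Gamma$ has expected Gram matrix $(\rho-L+1)I$. Divide it by $\sqrt\rho$ and apply Lemma~\ref{lem:conc} with $n=n_yL$ and $\mu=L/\rho$. As $s\le c_2\rho$, the unscaled matrix has smallest singular value at least $\sqrt\rho/2$. Forming a depth-$L$ Hankel matrix multiplies the error in \eqref{eq:h} by at most $\sqrt L$. For small $c_2$ we conclude that
\[
\sigma_{\min}\big(\cH_L(h_{[1:\rho]})\big)\gtrsim\sqrt\rho .
\]

Finally, let $V_0=N^{-1/2}[e_1(t-k)]$ with $1\le k\le\rho-L+1$ and $2-L\le t\le N$. Its columns with $t\ge1$ form a submatrix of $V$. So do those with $t\le0$, after both indices are increased by $L-1$. Thus $\|V_0\|\le\sqrt2\|V\|\le2$. For $0\le j<L$, the $(j,k)$ block of $\Delta_0V_0^\top$ is
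\[
N^{-1/2}\sum_{t=2-L}^N\delta(t+j)e_1(t-k)=h(j+k).
\]
Hence $\Delta_0V_0^\top=\cH_L(h_{[1:\rho]})$, and $\sigma_{\min}(\Delta_0)\gtrsim\sqrt\rho$. This proves (b).
\end{proof}

\end{document}
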